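\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs,mathtools,tikz-cd}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{thm*}{Theorem}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PC}{\mathcal{P}_0(\C)}
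\newcommand{\Ch}{\mathrm{Ch}^{*}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\cSpl}{\widehat{\mathrm{Spl}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cFil}{\widehat{\mathrm{Fil}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{Coherent cochain complexes without stability or limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ariotta identified coherent cochain complexes with complete filtered objects in
stable $\infty$-categories with sequential limits. We describe coherent cochain
complexes in an arbitrary pointed $\infty$-category, in terms of complete
sequences of spliced fiber sequences. The description extends to a large class
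of index categories, including those of $N$-complexes for every $N\geq 2$.

We then determine exactly when it reduces to a description by filtered objects.
We also give a necessary and sufficient condition for the existence of the
Beilinson t-structure, and show that the condition fails for every nonzero
bounded derived category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coherent cochain complex in a pointed $\infty$-category $\C$ is a pointed
functor to $\C$ from the ordinary pointed category generated by arrows
$\partial\colon n\to n+1$, for $n\in\ZZ$, subject to $\partial^2=0$
\cite[35.1]{Joy}. Such a functor contains a sequence
\[
  \cdots\to X^{n-1}\to X^n\to X^{n+1}\to\cdots,
\]
nullhomotopies of the twofold composites, and an infinite hierarchy of
compatibilities among them. Ariotta \cite[Theorem 4.7]{Ari} proved that, if
$\C$ is stable and has sequential limits, the $\infty$-category $\Ch(\C)$ of
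these functors is equivalent to that of complete filtered objects. The
definition of $\Ch(\C)$ needs neither hypothesis. Our aim is to find what
becomes of the theorem without them.

A complex in an Abelian category is determined by the left exact sequences
$\ker\partial^n\to X^n\to\ker\partial^{n+1}$, and this is the description that
survives. A \emph{spliced sequence} in $\C$ is a family of fiber sequences
\[
  Z^n\to X^n\to Z^{n+1}\qquad(n\in\ZZ),
\]
with no further coherence data. It has connecting maps $\Omega Z^{n+1}\to Z^n$.
We call it \emph{complete} if $\lim_r\Omega^rZ^{n+r}\simeq0$ for all $n$, where
loops and limits are formed in presheaves if they do not exist in $\C$.

\begin{thm*}(see Theorem \ref{thm-general})
Let $\C$ be any pointed $\infty$-category. Then $\Ch(\C)$ is equivalent to the
$\infty$-category of complete spliced sequences of presheaves on $\C$ whose
terms $X^n$ are representable. Complete spliced sequences in $\C$ itself embed
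fully faithfully,
\[
  \cU\colon\cSpl(\C)\hookrightarrow\Ch(\C),
\]
and $\cU$ is an equivalence whenever $\C$ has fibers and sequential limits.
\end{thm*}

Thus all the coherences of a complex can be traded for one fiber sequence in
each degree, even when $\C$ is not additive. For instance, the dual statement
says that a coherent chain complex of pointed spaces is the same thing as a
family of cofiber sequences $Q_{n+1}\to X_n\to Q_n$, and here no convergence
condition is needed (Example \ref{ex-spaces}).

We prove the theorem for every $\ZZ$-graded index category whose nonzero
morphisms raise the degree by a bounded amount, after a suitable twist of the
fiber sequences. This covers coherent $N$-complexes, defined by the relation
$\partial^N=0$.

When $\C$ is stable, a spliced sequence is determined by its connecting maps,
that is, by the filtered object $F^n=Z^n[-n]$. The next result says how far this
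last step is valid, and what is true in the absence of limits.

\begin{thm*}(see Proposition \ref{prop-prestable} and Theorem \ref{thm-stable})
\begin{enumerate}
\item Let $\C$ be pointed with finite limits. Passing to connecting maps is an
  equivalence from $\cSpl(\C)$ to complete families $(\Omega Z^{n+1}\to Z^n)_n$
  if and only if $\C\op$ is prestable.
\item Let $\C$ be any stable $\infty$-category and let $N\geq2$. Coherent
  $N$-complexes in $\C$ are equivalent to gapped objects of
  $\Fun(\Delta^{N-2},\C)$. Complete filtered objects of $\Fun(\Delta^{N-2},\C)$
  embed in them fully faithfully, and the embedding is an equivalence if and
  only if $\C$ has sequential limits.
\end{enumerate}
\end{thm*}

Ariotta's equivalence is the case $N=2$ of the last ``if''. We do not use it in
the proofs.

Sequential limits are also assumed in the construction of the Beilinson
t-structure in \cite{Ari}, where the assumption is expected to be superfluous
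\cite[Definition 5.5, Remark 5.6]{Ari}. It can be weakened but not dropped.

\begin{thm*}(see Theorem \ref{thm-beilinson})
Let $\C$ be a stable $\infty$-category with a t-structure. The Beilinson
t-structure on filtered objects of $\C$ exists if and only if $\C$ is right
separated and every tower whose successive fibers become arbitrarily
coconnective has a limit. In particular, it does not exist if the t-structure is
bounded and $\C\neq0$.
\end{thm*}

\subsection{Outline of the paper}
Section \ref{section-prelim} introduces the index categories and their spliced
sequences. The main argument is in Section \ref{section-presentable}, where
$\C$ is pointed and presentable. Section \ref{section-general} passes to
arbitrary pointed $\infty$-categories. Section \ref{section-filtered} contains
the comparison with filtered objects, Section \ref{section-beilinson} treats the
Beilinson t-structure, and Section \ref{section-examples} gives examples. We do
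not discuss the symmetric monoidal structures of \cite[\S6]{Ari}.

\subsection{Notational conventions}
\begin{enumerate}
\item $\Fun^0$ denotes functors preserving zero objects, and $\Map_*$ denotes
  pointed mapping spaces. If $\A$ is small and pointed and $\C$ is pointed
  presentable, then $\Fun^0(\A,\C)$ is presentable, with pointwise limits and
  colimits.
\item For $\C$ stable, we put $\Fil(\C)=\Fun(\ZZ\op,\C)$ and
  $\gr^nF=F^n/F^{n+1}$. The full subcategory $\cFil(\C)$ consists of the
  complete objects, those $F$ of which $0$ is a limit.
\item We specify diagrams indexed by $\ZZ\op$, and towers, by their consecutive
  arrows. This loses no information \cite[Proposition 3.3]{Ari}.
\item We index t-structures homologically. Right separated means that
  $\bigcap_k\C_{\leq-k}=0$, and right complete means that
  $\C\simeq\lim_k\C_{\geq-k}$ along the truncation functors.
\item When we form presheaves or Ind-objects on $\C$, we first pass to a
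  universe in which $\C$ is small.
\end{enumerate}

\subsection{Related works}
The closest result is Ariotta's. As Antieau notes in \cite[\S3]{Ant}, it can
also be extracted from Raksit's work \cite{Rak}. Versions for complexes bounded
on one or both sides, in stable $\infty$-categories or stable derivators, appear
in \cite{Wal}, \cite{Sav}, \cite{Hae} and \cite[Appendix B]{CC}. Gapped objects
are those of \cite[1.2.2]{HA}. For $N=2$, our statement about them is a short
deduction from Ariotta's theorem. The plan of treating a presentable case first
and then descending along a Yoneda embedding is taken from \cite{Ari}.

In the unstable setting, fiber sequences of Moore cycles and chains are a
classical tool \cite{DKS}. Strict complexes in pointed model categories are used
to study rectification and Toda brackets in \cite{BBS,BJT}, and inductively
defined complexes of symmetric monoidal $\infty$-categories are studied in
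\cite{HN}. We do not know of an earlier classification of unbounded coherent
complexes in unstable $\infty$-categories.

Our treatment of $N$-complexes is inspired by Ladkani's derived equivalences for
truncated path algebras and replicated algebras
\cite[Corollaries 1.2 and 1.3]{Lad}. In particular, the idea of untwisting by a
Serre functor comes from there. Sava \cite{Sav} proved the case $N=2$ of the
first of these equivalences for all stable derivators, and Jasso \cite{Jas}
treated two-by-two triangular ring spectra. Corollary \ref{cor-rectangles}
proves the first equivalence for all $N$ and all stable $\infty$-categories.

\subsection{Prerequisites}
We use the language of \cite{HTT} and \cite[Chapter 1]{HA}. We will repeatedly
use that a limit of presentable $\infty$-categories along right adjoints is
presentable, and is also the limit among presentable $\infty$-categories and
right adjoints \cite[5.5.3.18]{HTT}.

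\section{Definitions and preliminaries}\label{section-prelim}

In this section we set up the two sides of the equivalence.

\begin{defi}\label{defi-shape}
A \emph{chain shape} is a small pointed $\infty$-category $\A$ with full
subcategories $\A_n$, for $n\in\ZZ$, such that:
\begin{enumerate}
\item each $\A_n$ contains the zero objects, and each object of $\A$ lies in
  some $\A_n$;
\item $\Map(x,y)$ is contractible for $x\in\A_m$ and $y\in\A_n$, unless
  $n\in\{m,m+1\}$.
\end{enumerate}
We write $\A_{\geq n}$ and $\A_{<n}$ for the full subcategories on the
corresponding unions. For $\C$ pointed we put
\[
  \Ch_\A(\C)=\Fun^0(\A,\C),\qquad \C_n=\Fun^0(\A_n,\C),
\]
and we write $X^n\in\C_n$ for the restriction of $X\in\Ch_\A(\C)$ to $\A_n$.
\end{defi}

If the nonzero objects of a small pointed $\infty$-category are graded by $\ZZ$,
with contractible mapping spaces except when the degree rises by an integer in
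$[0,w]$, then grouping $w\geq1$ consecutive degrees together produces a chain
shape. The following family is modeled on repetitive algebras \cite{Hap}.

\begin{ex}\label{ex-poset}
Let $P$ be a nonempty finite poset. Let $\A_P$ be the ordinary pointed category
whose nonzero objects are the pairs $(n,x)\in\ZZ\times P$, of degree $n$. There
is exactly one nonzero morphism $(m,x)\to(n,y)$ when
\[
  n=m\text{ and }x\leq y,\qquad\text{or}\qquad n=m+1\text{ and }y\leq x,
\]
and none otherwise. A composite of nonzero morphisms is the nonzero morphism
with that source and target if there is one, and is zero otherwise. Each
$(\A_P)_n$ is obtained from $P$ by freely adjoining a zero object, so
$\C_n\simeq\Fun(P,\C)$. We write $\Ch_P(\C)$ for $\Ch_{\A_P}(\C)$.

For $P=\Delta^{N-2}$, the bijection $(n,i)\mapsto n(N-1)+i$ identifies $\A_P$
with the pointed category generated by $\partial\colon k\to k+1$ subject to
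$\partial^N=0$. So $\Ch_{\Delta^{N-2}}(\C)$ is the $\infty$-category of
\emph{coherent $N$-complexes}. For $N=2$ it is $\Ch(\C)$. We call this case the
\emph{ordinary shape}, and omit it from the notation.
\end{ex}

For the rest of this section, $\A$ is a chain shape and $\C$ is pointed and
presentable.

\begin{lemma}\label{lemma-kan}
Let $i\colon\mathbf B\subset\mathbf B'$ be an inclusion of full subcategories of
$\A$ containing the zero objects. The restriction functor
$i^*\colon\Fun^0(\mathbf B',\C)\to\Fun^0(\mathbf B,\C)$ has a fully faithful
left adjoint $i_!$ and a fully faithful right adjoint $i_*$. If $\Map(a,b)$ is
contractible for all $b\in\mathbf B$, then $(i_*Y)(a)\simeq0$ for all $Y$.
Dually, if $\Map(b,a)$ is contractible for all $b\in\mathbf B$, then
$(i_!Y)(a)\simeq0$.
\end{lemma}
\begin{proof}
Kan extensions along $i$ extend the given functor, so they are pointed. Under
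the first hypothesis, the projection $\mathbf B_{a/}\to\mathbf B$ is an
equivalence. Hence $(i_*Y)(a)\simeq\lim_{\mathbf B}Y\simeq Y(0)\simeq0$. The
other case is dual.
\end{proof}

\begin{defi}
Let $i_n\colon\A_n\to\A$ be the inclusion. The \emph{twisting functors} are the
adjoint pair $L_n\dashv R_n$ given by
\[
  L_n=i_{n+1}^*(i_n)_!\colon\C_n\to\C_{n+1},\qquad
  R_n=i_n^*(i_{n+1})_*\colon\C_{n+1}\to\C_n.
\]
\end{defi}

\begin{ex}\label{ex-twist}
For $\A_P$ these are endofunctors $L$ and $R$ of $\Fun(P,\C)$, independent of
$n$. For $x\in P$, let $x_!$ and $x_*$ be the left and right adjoints of
evaluation at $x$. Thus $x_!c$ is $c$ on $\{y\geq x\}$, and $x_*c$ is $c$ on
$\{y\leq x\}$, both being zero elsewhere. By the pointed Yoneda lemma,
\begin{equation}\label{eq-L}
  L(x_!c)\simeq\Map_*\big((0,x),(1,-)\big)\otimes c\simeq x_*c,
\end{equation}
where the first equivalence is natural in $x$ and $c$. Now $x_*c$ is the cofiber
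of the map to the constant diagram at $c$ from the left Kan extension of its
restriction to $\{y\nleq x\}$. By adjunction,
\begin{equation}\label{eq-R}
  (RY)(x)\simeq\fib\Big(\lim_{y\in P}Y(y)\to\lim_{y\nleq x}Y(y)\Big).
\end{equation}
For $P=\Delta^{N-2}$ this is the fiber of $Y(0)\to Y(x+1)$, where $Y(N-1)=0$.
For the ordinary shape, $L$ and $R$ are the identity of $\C$.
\end{ex}

\begin{defi}\label{defi-spl}
Let $\E_n=\Fun(\Delta^1,\C_n)\times_{\C_n}\C_{n+1}$ be the $\infty$-category of
triples $(X,Z',X\to R_nZ')$. Let $t_n\colon\E_n\to\C_{n+1}$ send such a triple
to $Z'$, and let $f_n\colon\E_n\to\C_n$ send it to the fiber of the map. The
$\infty$-category of \emph{spliced sequences} is
\[
  \Spl_\A(\C)=\lim\Big(\cdots\xleftarrow{f_n}\E_n\xrightarrow{t_n}\C_{n+1}
  \xleftarrow{f_{n+1}}\E_{n+1}\xrightarrow{t_{n+1}}\cdots\Big).
\]
An object $S$ is a family of fiber sequences
$Z^n(S)\to X^n(S)\to R_nZ^{n+1}(S)$. It has connecting maps
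$\delta^n\colon\Omega R_nZ^{n+1}(S)\to Z^n(S)$, and we put
\[
  \Lambda^n(S)=\lim\big(\cdots\to\Omega R_n\Omega R_{n+1}Z^{n+2}(S)
  \to\Omega R_nZ^{n+1}(S)\to Z^n(S)\big).
\]
We call $S$ \emph{complete} if $\Lambda^n(S)\simeq0$ for all $n$, and we write
$\cSpl_\A(\C)$ for the full subcategory of complete objects. We call $S$
\emph{bounded above} if $Z^n(S)$, and hence $X^n(S)$, vanishes for all large
$n$.
\end{defi}

The functors $t_n$ and $f_n$ are right adjoints. So $\Spl_\A(\C)$ is
presentable, and $X^n$, $Z^n$ and $\Lambda^n$ preserve limits. Bounded above
sequences are complete, and limits of complete sequences are complete.

In an unstable $\infty$-category, a map with zero fiber need not be an
equivalence. The next lemma gets around this by moving one degree up.

\begin{lemma}\label{lemma-conservative}
A map $\varphi\colon S\to S'$ of complete spliced sequences is an equivalence if
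every $X^n(\varphi)$ is an equivalence.
\end{lemma}
\begin{proof}
The fiber $K$ of $\varphi$ is complete, and $X^n(K)\simeq0$ for all $n$. Its
connecting maps are therefore equivalences, so
$Z^n(K)\simeq\Lambda^n(K)\simeq0$ for all $n$. Since $X^n(\varphi)$ is an
equivalence, pasting pullbacks gives
\[
  Z^n(S')\simeq X^n(S)\times_{R_nZ^{n+1}(S')}0
  \simeq X^n(S)\times_{R_nZ^{n+1}(S)}R_nZ^{n+1}(K).
\]
This exhibits $Z^n(\varphi)$ as a base change of $0\to R_nZ^{n+1}(K)$, which is
an equivalence.
\end{proof}

\section{Spliced sequences and cochain complexes in the presentable case}
\label{section-presentable}

Throughout this section, $\A$ is a chain shape and $\C$ is pointed and
presentable. We first show that a complex can be built one degree at a time, and
that each step depends on the part already built only through its cycles. We
then assemble the steps into an adjunction.

Put $\M_n=\Fun^0(\A_{\geq n},\C)$. For a fixed $n$, write
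$i\colon\A_n\to\A_{\geq n}$ and $j\colon\A_{\geq n+1}\to\A_{\geq n}$ for the
inclusions, and put
\[
  e_n=i_*\colon\C_n\to\M_n,\qquad G_n=i^*j_*\colon\M_{n+1}\to\C_n.
\]
By Lemma \ref{lemma-kan} we have $j^*i_*\simeq0$, so $e_n$ is extension by zero.
The following lemma is the usual description of a recollement
(compare \cite[A.8]{HA}).

\begin{lemma}\label{lemma-glue}
The functor $X\mapsto(i^*X\to G_nj^*X,\ j^*X)$ is an equivalence
\[
  \M_n\xrightarrow{\ \sim\ }\Fun(\Delta^1,\C_n)\times_{\C_n}\M_{n+1}.
\]
Moreover, $e_n$ has a right adjoint $z_n$, given by
$z_nX\simeq\fib(i^*X\to G_nj^*X)$.
\end{lemma}
\begin{proof}
The displayed functor has a right adjoint, which sends $(Y\to G_nU,\ U)$ to
\[
  i_*Y\times_{i_*i^*j_*U}j_*U.
\]
Applying $i^*$ to this pullback returns $Y$, since $i^*i_*\simeq\id$. Applying
$j^*$ returns $U$, since $j^*i_*\simeq0$ and $j^*j_*\simeq\id$. So the counit is
an equivalence. The displayed functor is also conservative, and is therefore an
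equivalence.

It sends $e_nY'$ to $(Y'\to0,\ 0)$. The space of maps from this object to
$(Y\to G_nU,\ U)$ is the fiber of $\Map(Y',Y)\to\Map(Y',G_nU)$, which gives the
formula for $z_n$.
\end{proof}

The next lemma is where we use that morphisms in $\A$ raise the degree by at
most one.

\begin{lemma}\label{lemma-key}
There is a natural equivalence $G_n\simeq R_nz_{n+1}$.
\end{lemma}
\begin{proof}
The left adjoint of $G_n$ is $j^*i_!$. For $Y\in\C_n$, the restriction of
$j^*i_!Y$ to $\A_{n+1}$ is $L_nY$. By Lemma \ref{lemma-kan}, $j^*i_!Y$ vanishes
in degrees at least $n+2$. The unit map $j^*i_!Y\to e_{n+1}L_nY$ is thus an
equivalence. Pass to right adjoints.
\end{proof}

\begin{constr}\label{constr-Z}
Lemmas \ref{lemma-glue} and \ref{lemma-key} give, for each $n$, a Cartesian
square
\begin{equation}\label{eq-step}
\begin{tikzcd}
  \M_n\ar[r,"j^*"]\ar[d,"p_n"'] & \M_{n+1}\ar[d,"z_{n+1}"]\\
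  \E_n\ar[r,"t_n"] & \C_{n+1}
\end{tikzcd}
\end{equation}
and an equivalence $f_np_n\simeq z_n$. These data are exactly a cone over the
diagram of Definition \ref{defi-spl}. They define the \emph{cycles functor}
\[
  \cZ\colon\Ch_\A(\C)\to\Spl_\A(\C),\qquad
  X^n(\cZ X)=X^n,\quad Z^n(\cZ X)=z_n(X|_{\A_{\geq n}}).
\]
We abbreviate $Z^n(\cZ X)$ to $Z^n(X)$. Each $p_n$ is a base change of a right
adjoint along a right adjoint, so it is a right adjoint. Hence $\cZ$ has a left
adjoint $\cU$, which we call the \emph{underlying complex} functor.
\end{constr}

\begin{lemma}\label{lemma-bounded}
\begin{enumerate}
\item If $X\in\Ch_\A(\C)$ vanishes in all large degrees, then the map
  $\Map(X',X)\to\Map(\cZ X',\cZ X)$ is an equivalence for every $X'$.
\item Every bounded above spliced sequence is in the essential image of $\cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Spl_{\geq n}$ be the limit of the part of the diagram of Definition
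\ref{defi-spl} that starts at $\E_n$. Construction \ref{constr-Z} gives
compatible functors $\M_n\to\Spl_{\geq n}$. In the diagram
\[
\begin{tikzcd}
  \M_n\ar[r]\ar[d] & \Spl_{\geq n}\ar[r]\ar[d] & \E_n\ar[d,"t_n"]\\
  \M_{n+1}\ar[r] & \Spl_{\geq n+1}\ar[r] & \C_{n+1}
\end{tikzcd}
\]
the right square is Cartesian by definition, and the outer rectangle is
\eqref{eq-step}. So the left square is Cartesian. We paste these squares and
take the limit as $n\to-\infty$. Since $\A=\bigcup_n\A_{\geq n}$, we obtain
\[
  \Ch_\A(\C)\simeq\Spl_\A(\C)\times_{\Spl_{\geq b}}\M_b
  \qquad\text{for every }b\in\ZZ.
\]
In (1), the images of $X$ in $\M_b$ and in $\Spl_{\geq b}$ are zero for large
$b$. The map in question is then a base change of a map of contractible spaces.
In (2), for large $b$ the given sequence and $0\in\M_b$ define an object of the
pullback.
\end{proof}

For $X\in\Ch_\A(\C)$, let $X^{<b}$ be the right Kan extension of
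$X|_{\A_{<b}}$. By Lemma \ref{lemma-kan}, it agrees with $X$ in degrees less
than $b$ and vanishes in the others. The unit maps form a tower under $X$ which
is eventually constant at each object of $\A$. Therefore
\begin{equation}\label{eq-trunc}
  X\simeq\lim_bX^{<b}\qquad\text{and}\qquad\cZ X\simeq\lim_b\cZ(X^{<b}).
\end{equation}

\begin{thm}\label{thm-presentable}
The functor $\cZ\colon\Ch_\A(\C)\to\Spl_\A(\C)$ is fully faithful, and its
essential image is $\cSpl_\A(\C)$. For every spliced sequence $S$, the unit
$\eta\colon S\to\cZ\cU S$ induces equivalences $X^n(S)\simeq(\cU S)^n$.
\end{thm}
\begin{proof}
Full faithfulness follows from Lemma \ref{lemma-bounded}(1) and
\eqref{eq-trunc}. By \eqref{eq-trunc} again, $\cZ X$ is a limit of bounded above
sequences, so it is complete.

Fix $n$ and $T\in\C_n$. Let $S_T$ be the spliced sequence given by
\[
  0\to R_{n-1}T\xrightarrow{\id}R_{n-1}T\ \text{ in degree }n-1,\qquad
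  T\xrightarrow{\id}T\to0\ \text{ in degree }n,
\]
and by zero in all other degrees. For any $S$, the space $\Map(S,S_T)$ is the
fiber product of the mapping spaces in $\E_{n-1}$ and $\E_n$ over
$\Map(Z^n(S),T)$. The first of these maps by an equivalence to
$\Map(Z^n(S),T)$, and the second is $\Map(X^n(S),T)$. Thus
\[
  \Map(S,S_T)\simeq\Map(X^n(S),T),
\]
naturally in $S$. By Lemma \ref{lemma-bounded}(2), $S_T$ lies in the essential
image of the fully faithful right adjoint $\cZ$. So $\Map(-,S_T)$ inverts
$\eta$. As $T$ is arbitrary, $X^n(\eta)$ is an equivalence.

If $S$ is complete, Lemma \ref{lemma-conservative} now shows that $\eta$ is an
equivalence. Hence $S$ is in the essential image of $\cZ$.
\end{proof}

\begin{rem}\label{rem-cycles}
The cycles are limits of iterated fibers. By \eqref{eq-trunc} we have
$Z^n(X)\simeq\lim_bZ^n(X^{<b})$. Here $Z^n(X^{<b})\simeq0$ for $n\geq b$, and
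\[
  Z^n(X^{<b})\simeq\fib\big(X^n\to R_nZ^{n+1}(X^{<b})\big)\qquad\text{for }n<b.
\]
\end{rem}

\begin{rem}\label{rem-differential}
For the ordinary shape, the differential of $\cU S$ is the composite
$X^n(S)\to Z^{n+1}(S)\to X^{n+1}(S)$. To check this we may assume, using $\eta$,
that $S=\cZ X$. Let $U$ be the restriction of $X$ to $\A_{\geq n+1}$. The
differential factors as $X^n\to(j_*U)(n)\to U(n+1)$. On applying $\Map(c,-)$,
the second arrow becomes restriction along the canonical map
$(i_{n+1})_!c\to j^*(i_n)_!c\simeq e_{n+1}c$. The same map corepresents
$z_{n+1}U\to U(n+1)$.
\end{rem}

\section{The general equivalence}\label{section-general}

Let now $\C$ be an arbitrary pointed $\infty$-category, and let
$\PC=\Fun^0(\C\op,\mathscr S_*)$, where $\mathscr S_*$ denotes pointed spaces.
This $\infty$-category is pointed and presentable. The Yoneda embedding
$\C\to\PC$ is fully faithful, and it preserves and reflects all limits that
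exist in $\C$. We regard it as an inclusion.

\begin{defi}
We denote by $\Spl_\A(\C)\subset\Spl_\A(\PC)$ the full subcategory of those $S$
for which all $X^n(S)$ and $Z^n(S)$ take values in $\C$. We denote by
$\cSpl_\A(\C)$ its full subcategory of complete objects.
\end{defi}

For presentable $\C$ this agrees with Definition \ref{defi-spl}, since that
definition involves only limits. For the ordinary shape, an object of
$\Spl(\C)$ is just a family of fiber sequences $Z^n\to X^n\to Z^{n+1}$ in $\C$.
It is complete when $\lim_r\Omega^r\Map_*(c,Z^{n+r})$ is contractible for all
$c\in\C$ and $n\in\ZZ$.

\begin{thm}\label{thm-general}
Let $\C$ be a pointed $\infty$-category and let $\A$ be a chain shape.
\begin{enumerate}
\item The functor $\cZ$ identifies $\Ch_\A(\C)$ with the full subcategory of
  $\cSpl_\A(\PC)$ on the sequences whose terms $X^n$ take values in $\C$.
\item The functor $\cU$ restricts to a fully faithful functor
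  $\cSpl_\A(\C)\to\Ch_\A(\C)$. Its essential image consists of the $X$ such that
  every $Z^n(X)$ takes values in $\C$.
\item The functor in (2) is an equivalence in each of the following cases:
  \begin{enumerate}
  \item $\A=\A_{\Delta^{N-2}}$, and $\C$ has fibers and sequential limits;
  \item $\A=\A_P$, and $\C$ has finite limits and sequential limits;
  \item $\A$ is arbitrary, and $\C$ is complete.
  \end{enumerate}
\item For the ordinary shape, the functor in (2) is an equivalence if and only
  if $\C$ has fibers and the towers of iterated fibers $(Z^n(X^{<b}))_b$, for
  $X\in\Ch(\C)$ and $n\in\ZZ$, have limits in $\C$.
\end{enumerate}
\end{thm}
\begin{proof}
The $\infty$-category $\Ch_\A(\C)$ is the full subcategory of $\Ch_\A(\PC)$ on
the functors with values in $\C$. So (1) and (2) follow from Theorem
\ref{thm-presentable} applied to $\PC$.

In each case of (3), the functors $R_n$ preserve diagrams with values in $\C$.
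For (a) and (b) this follows from \eqref{eq-R}, and for (c) from the pointwise
formula for right Kan extensions. By Remark \ref{rem-cycles}, the cycles of any
$X\in\Ch_\A(\C)$ then take values in $\C$.

The same remark proves the ``if'' part of (4). Conversely, suppose that all
cycles lie in $\C$. A morphism of $\C$ is a complex concentrated in degrees $0$
and $1$, and $Z^0$ of this complex is its fiber. So $\C$ has fibers. The towers
in (4) therefore lie in $\C$, and so do their limits $Z^n(X)$.
\end{proof}

\section{Filtered objects and \texorpdfstring{$N$}{N}-complexes}
\label{section-filtered}

We now ask when the connecting maps determine a spliced sequence. We first
answer this for the ordinary shape. We then turn to stable $\infty$-categories
and remove the twisting functors.

\subsection{The role of stability}
Let $\C$ be pointed with finite limits. Let $\Fil_\Omega(\C)$ be the
$\infty$-category of families of objects $Z^n$ and maps
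$\delta^n\colon\Omega Z^{n+1}\to Z^n$. Formally, it is the limit in Definition
\ref{defi-spl}, with each $\E_n$ replaced by the $\infty$-category $\E'$ of
triples $(Z,Z',\Omega Z'\to Z)$. Completeness makes sense for such families.
Taking connecting maps defines functors
\[
  \rho_0\colon\Fun(\Delta^1,\C)\to\E'\qquad\text{and}\qquad
  \rho\colon\cSpl(\C)\to\cFil_\Omega(\C).
\]
If $\C$ is stable, $\rho_0$ is an equivalence. Its inverse rotates the fiber
sequence back.

We recall from \cite[C.1.2.1--C.1.2.3]{SAG} that $\C\op$ is prestable when
$\Omega$ is fully faithful and every map $\Omega Z'\to Z$ extends to a sequence
$\Omega Z'\to Z\to X$ that is both a cofiber and a fiber sequence. Equivalently,
$\C$ is a full subcategory of a stable $\infty$-category, closed under finite
limits and extensions. The coconnective part of a t-structure is an example.

\begin{prop}\label{prop-prestable}
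The functor $\rho$ is an equivalence if and only if $\C\op$ is prestable.
\end{prop}
\begin{proof}
If $\C\op$ is prestable, embed $\C$ in a stable $\infty$-category as above.
There $\rho_0$ is an equivalence. It restricts to an equivalence for $\C$,
because $X$ is an extension of $Z'$ by $Z$. Passing to the limit, $\rho$ is an
equivalence.

Conversely, suppose that $\rho$ is an equivalence. Consider the spliced
sequences with $Z^n\simeq0$ for $n\geq2$ and $X^n\simeq0$ for $n<0$. They are
complete, and they form a copy of $\Fun(\Delta^1,\C)$ via $X^0\to Z^1$.
Similarly, the families with $Z^n\simeq0$ for $n\geq2$ and $\delta^n$ invertible
for $n<0$ are complete, and form a copy of $\E'$. The functor $\rho$ restricts
to $\rho_0$ on these subcategories, so $\rho_0$ is fully faithful.

Let $Z\to X\to Z'$ be a fiber sequence and let $T\in\C$. Full faithfulness of
$\rho_0$, applied to maps from $(X\to Z')$ to $(T\to0)$, says that
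\[
  \Map(X,T)\to\fib\big(\Map(Z,T)\to\Map(\Omega Z',T)\big)
\]
is an equivalence. So the fiber sequence $\Omega Z'\to Z\to X$ is also a cofiber
sequence. Taking $X\to Z'$ to be an identity shows that $\Omega X\to0\to X$ is
always a cofiber sequence. Hence $\Omega$ is fully faithful.

It remains to see that $\rho_0$ is essentially surjective. View an object of
$\E'$ as a family as above, and write it as $\rho(S)$. For $n<0$ we have
$\Omega X^n(S)\simeq\fib\delta^n\simeq0$, and so $X^n(S)\simeq0$. Thus $S$ lies
in the copy of $\Fun(\Delta^1,\C)$.
\end{proof}

\subsection{The stable case}

\begin{prop}\label{prop-untwist}
Let $\C$ be stable and presentable, and let $\A$ be a chain shape for which all
the $R_n$ are equivalences. Define equivalences $T_n\colon\C_n\to\C_0$ by
$T_0=\id$ and $T_{n+1}=T_n\Omega R_n$. There is an adjunction
\[
  \cA\colon\Fil(\C_0)\rightleftarrows\Ch_\A(\C):\!\cI
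\]
with $T_n(\cA F)^n\simeq\gr^nF$. The right adjoint $\cI$ is fully faithful, with
essential image $\cFil(\C_0)$.
\end{prop}
\begin{proof}
Rotation identifies $\E_n$ with the $\infty$-category of triples
$(Z,Z',\Omega R_nZ'\to Z)$, compatibly with $f_n$ and $t_n$. Applying $T_n$
identifies the latter with $\Fun(\Delta^1,\C_0)$, in such a way that $T_{n+1}t_n$
becomes the source and $T_nf_n$ becomes the target. In the limit we get an
equivalence $\Spl_\A(\C)\simeq\Fil(\C_0)$, which sends $S$ to the filtered
object $F^n=T_nZ^n(S)$. We have $\gr^nF\simeq T_nX^n(S)$ and
$\lim F\simeq T_n\Lambda^n(S)$. Now apply Theorem \ref{thm-presentable}.
\end{proof}

\begin{lemma}\label{lemma-serre}
Let $\C$ be stable and presentable, let $\C'\subset\C$ be a stable subcategory,
and let $P$ be a finite poset. The functor $L$ of Example \ref{ex-twist}
restricts to a self-equivalence of $\Fun(P,\C')$. In particular, $L$ and $R$ are
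inverse equivalences.
\end{lemma}
\begin{proof}
List the elements of $P$ as $x_1,\dots,x_p$, compatibly with the order. If $Y$
vanishes at $x_1,\dots,x_{k-1}$, then the cofiber of the counit
$(x_k)_!Y(x_k)\to Y$ vanishes at $x_1,\dots,x_k$. So $\Fun(P,\C')$ is generated,
as a stable subcategory, by the $x_!c$ with $c\in\C'$. Dually, it is generated
by the $x_*c$. Both families are closed under shifts, and $L$ is exact. By
\eqref{eq-L}, it therefore suffices to show that the maps
\[
  \Map(x_!c,y_!c')\to\Map(x_*c,y_*c')
\]
induced by $L$ are equivalences.

The source is $\Map(c,(y_!c')(x))$ and the target is $\Map((x_*c)(y),c')$. If
$y\nleq x$, both are contractible. If $y\leq x$, both are $\Map(c,c')$. The map
between them is then the identity, by the naturality of \eqref{eq-L} and because
the composite $(0,y)\to(0,x)\to(1,y)$ is nonzero in $\A_P$.
\end{proof}

To state the result without limits, we recall gapped objects
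\cite[1.2.2.2]{HA}. Let $J$ be the poset of pairs of integers $(b,a)$ with
$b\geq a$, with arrows decreasing both coordinates. For $\D$ stable,
$\Gap(\D)\subset\Fun(J,\D)$ is the full subcategory of functors $G$ with
$G(a,a)\simeq0$, such that $G(c,b)\to G(c,a)\to G(b,a)$ is a cofiber sequence
whenever $c\geq b\geq a$. A filtered object $F$ gives the gapped object
$G(b,a)=F^a/F^b$.

\begin{lemma}\label{lemma-gap}
If $\D$ is stable and presentable, this defines an equivalence
$\cFil(\D)\simeq\Gap(\D)$.
\end{lemma}
\begin{proof}
Let $J_+\supset J$ be defined in the same way using $\ZZ\cup\{+\infty\}$. By
\cite[1.2.2.4]{HA}, gapped objects on $J_+$ are equivalent to $\Fil(\D)$, via
$F^a=G(\infty,a)$. By cofinality, the right Kan extension to $J_+$ of
$G\in\Gap(\D)$ satisfies
\[
  G(\infty,a)\simeq\lim_bG(b,a),\qquad G(\infty,\infty)\simeq\lim_bG(b,b)\simeq0.
\]
It is again gapped, since limits preserve fiber sequences. Conversely, the
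gapped object on $J_+$ attached to $F$ is right Kan extended from $J$ exactly
when all the maps $F^a\to\lim_bF^a/F^b$ are equivalences. This means that $F$ is
complete.
\end{proof}

\begin{thm}\label{thm-stable}
Let $\C$ be any stable $\infty$-category, let $P$ be a nonempty finite poset,
and put $\D=\Fun(P,\C)$.
\begin{enumerate}
\item There are equivalences $\Ch_P(\C)\simeq\Gap(\D)\simeq\Ch(\D)$.
\item There is an exact functor $\cA\colon\Fil(\D)\to\Ch_P(\C)$ with
  $(\cA F)^n\simeq L^n\gr^nF[n]$, such that the map
  $\Map(F,G)\to\Map(\cA F,\cA G)$ is an equivalence whenever $G$ is complete.
\item The fully faithful functor $\cA\colon\cFil(\D)\to\Ch_P(\C)$ is an
  equivalence if and only if $\C$ has sequential limits.
\end{enumerate}
\end{thm}
\begin{proof}
The embedding of $\C$ in the stable presentable $\infty$-category $\Ind(\C)$ is
exact, and it preserves and reflects the limits that exist in $\C$. Put
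$\D'=\Fun(P,\Ind(\C))$. By Lemma \ref{lemma-serre}, Proposition
\ref{prop-untwist} applies to $\A_P$ and $\Ind(\C)$, and the equivalences $T_n$
and their inverses preserve $\D$. So $\cA$ and $\cI$ identify $\Ch_P(\C)$ with
the complete filtered objects of $\D'$ whose graded pieces lie in $\D$.

By Lemma \ref{lemma-gap}, these are the gapped objects of $\D'$ with all
$G(a+1,a)$ in $\D$. Since $\D$ is closed under extensions, they are exactly the
objects of $\Gap(\D)$. This gives the first equivalence in (1). The second is
the first one for the ordinary shape and the stable $\infty$-category $\D$.
For (2), restrict $\cA$ to $\Fil(\D)$, and use that $G\simeq\cI\cA G$ when $G$
is complete.

For (3), let $X\in\Ch_P(\C)$ and put $G=\cI X$. Then $G^n\simeq\lim_bG^n/G^b$,
and each $G^n/G^b$ lies in $\D$. If $\C$ has sequential limits, it follows that
$G$ lies in $\cFil(\D)$.

Conversely, suppose that $\cA\colon\cFil(\D)\to\Ch_P(\C)$ is essentially
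surjective, and let $F\in\Fil(\D)$. Choose $G\in\cFil(\D)$ with
$\cA F\simeq\cA G$. By (2), this equivalence comes from a map $F\to G$. The
fiber of that map has zero graded pieces, so it is constant at some $K\in\D$. As
$G$ is complete, $K\simeq\lim F$ in $\D'$. Now any tower in $\C$ extends to such
an $F$, constant in the direction of $P$. Evaluating $K$ at a point of $P$ gives
a limit of the tower.
\end{proof}

Taking $P=\Delta^{N-2}$ gives the statement about $N$-complexes in the
introduction. Its bounded part extends Ladkani's equivalence between ``lines''
and ``rectangles'' from rings to all stable $\infty$-categories.

\begin{cor}\label{cor-rectangles}
For $r,m\geq1$, let $\A(rm,m+1)$ be the pointed category generated by
$0\to1\to\dots\to rm-1$, subject to the vanishing of all composites of $m+1$
consecutive arrows. For every stable $\infty$-category $\C$,
\[
  \Fun^0\big(\A(rm,m+1),\C\big)\simeq\Fun(\Delta^{r-1}\times\Delta^{m-1},\C)
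  \simeq\Fun^0\big(\A(rm,r+1),\C\big).
\]
\end{cor}
\begin{proof}
Take $P=\Delta^{m-1}$. By Lemma \ref{lemma-kan}, the left hand side is the full
subcategory of $\Ch_P(\C)$ on the complexes concentrated in degrees
$0,\dots,r-1$. Under $\cI$, these correspond to the filtered objects with
$F^n\simeq0$ for $n\geq r$ that are constant for $n\leq0$ and have graded pieces
in $\Fun(P,\C)$. Such objects are the diagrams $F^{r-1}\to\dots\to F^0$ in
$\Fun(P,\C)$. The second equivalence follows by exchanging $r$ and $m$.
\end{proof}

\section{Existence of Beilinson t-structures}\label{section-beilinson}

Let $\C$ be a stable $\infty$-category with a t-structure. Following \cite{Bei}
and \cite[Definition 5.5]{Ari}, put
\begin{align*}
  \Fil_{\geq0}&=\{F\in\Fil(\C)\mid\gr^nF\in\C_{\geq-n}\text{ for all }n\},\\
  \Fil_{\leq0}&=\{F\in\Fil(\C)\mid F^n\in\C_{\leq-n}\text{ for all }n\},
\end{align*}
and $\Fil_{\leq-1}=\Fil_{\leq0}[-1]$. We say that \emph{the Beilinson
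t-structure exists} if $(\Fil_{\geq0},\Fil_{\leq0})$ is a t-structure. By
\cite[Theorem 5.11]{Ari}, this holds if $\C$ is right separated and has
sequential limits. In this section we determine exactly which limits are needed.

\begin{defi}
A tower $\cdots\to T_1\to T_0$ in $\C$ is \emph{Cauchy} if, for every $k$, the
fiber of $T_{m+1}\to T_m$ lies in $\C_{\leq-k}$ for all large $m$.
\end{defi}

The term is borrowed from Neeman \cite{Nee}. Colimits of the dual diagrams are
considered in \cite{NP}.

\begin{thm}\label{thm-beilinson}
The Beilinson t-structure exists if and only if $\C$ is right separated and
every Cauchy tower in $\C$ has a limit.
\end{thm}
\begin{proof}
We use the functors $\cA$ and $\cI$ from the proof of Theorem \ref{thm-stable},
for the ordinary shape. The cofiber sequence $G^n\to\gr^nG\to G^{n+1}[1]$ shows
that
\begin{equation}\label{eq-gr}
  \gr^nG\in\C_{\leq-n}\qquad\text{for all }G\in\Fil_{\leq0}.
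\end{equation}

\emph{The conditions are sufficient.}
Let $G\in\Fil_{\leq0}$. By \eqref{eq-gr}, the tower $(G^n)_{n\geq0}$ is Cauchy.
Its limit lies in every $\C_{\leq-n}$, so it is zero. Thus $G$ is complete, and
$\cA G$ has terms in $\C_{\leq0}$.

Conversely, let $X$ be a complex with terms in $\C_{\leq0}$, and put
$G=\cI X\in\cFil(\Ind(\C))$. For $b>n$, the object $G^n/G^b$ is an iterated
extension of the $X^k[-k]$ with $n\leq k<b$, so it lies in $\C_{\leq-n}$. The
fiber of $G^n/G^{b+1}\to G^n/G^b$ is $X^b[-b]$, so these objects form a Cauchy
tower. Its limit $G^n$ therefore lies in $\C$, and hence in $\C_{\leq-n}$. So
$G\in\Fil_{\leq0}$.

We can now check the axioms. The conditions on shifts are clear. Note that $F$
lies in $\Fil_{\geq0}$ exactly when $\cA F$ has terms in $\C_{\geq0}$. If
$F\in\Fil_{\geq0}$ and $G\in\Fil_{\leq-1}$, then
$\Map(F,G)\simeq\Map(\cA F,\cA G)$ by Theorem \ref{thm-stable}(2). This space is
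contractible, because $\cA G$ has terms in $\C_{\leq-1}$.

Finally, let $F$ be arbitrary, and truncate $\cA F$ termwise. By the above,
$\tau_{\leq-1}\cA F\simeq\cA G$ for some $G\in\Fil_{\leq-1}$. The map
$\cA F\to\cA G$ comes from a map $F\to G$. Its fiber $K$ satisfies
$\cA K\simeq\tau_{\geq0}\cA F$, so $K\in\Fil_{\geq0}$.

\emph{The conditions are necessary.}
Suppose that the t-structure exists. Every shift of a constant filtered object
lies in $\Fil_{\geq0}$. So, for $Y\in\C$ and $G\in\Fil_{\leq0}$, the mapping
spectrum $\lim_n\map(Y,G^n)$ vanishes. In other words, every object of
$\Fil_{\leq0}$ is complete. Applying this to the constant filtered object at an
object of $\bigcap_k\C_{\leq-k}$ shows that $\C$ is right separated.

Let $T$ be a Cauchy tower. Choose $m_0<m_1<\cdots$ such that the fiber of
$T_{m+1}\to T_m$ lies in $\C_{\leq-n-2}$ for all $m\geq m_n$. Put $F^n=T_{m_n}$
for $n\geq0$, and $F^n=F^0$ for $n<0$. Then $\gr^nF\in\C_{\leq-n-1}$ for all
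$n$. Take a fiber sequence $K\to F\to G$ with $K\in\Fil_{\geq0}$ and
$G\in\Fil_{\leq-1}$. By \eqref{eq-gr},
\[
  \gr^nK\simeq\fib(\gr^nF\to\gr^nG)\in\C_{\leq-n-1}\cap\C_{\geq-n}=0.
\]
So $K$ is constant. Since $G$ is complete, the value of $K$ is a limit of $F$,
and hence of $T$.
\end{proof}

\begin{cor}\label{cor-beilinson}
\begin{enumerate}
\item If $\C$ is right complete, the Beilinson t-structure exists.
\item If $\C=\bigcup_k\C_{\geq-k}$ and $\C^\heartsuit\neq0$, then $\C$ is right
  separated, but the Beilinson t-structure does not exist.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Right completeness implies right separatedness. If $T$ is Cauchy, each tower
$\tau_{\geq-k}T$ is eventually constant. It has a limit in $\C_{\geq-k}$, which
the truncation functors preserve. So $T$ has a limit in
$\C\simeq\lim_k\C_{\geq-k}$.

(2) Right separatedness is immediate. Let $0\neq M\in\C^\heartsuit$. The tower
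of projections on $T_m=\bigoplus_{k=0}^mM[-k]$ is Cauchy. A limit of it would
have every $M[-k]$ as a retract, and so would lie in no $\C_{\geq-k}$.
\end{proof}

\section{Examples}\label{section-examples}

We close with examples that fall outside the hypotheses of
\cite[Theorem 4.7]{Ari}.

\begin{ex}[Pointed spaces]\label{ex-spaces}
Apply Theorem \ref{thm-general}(3) to $\mathscr S_*\op$. It identifies coherent
chain complexes of pointed spaces with families of cofiber sequences
\[
  Q_{n+1}\to X_n\to Q_n\qquad(n\in\ZZ)
\]
such that $\colim_r\Sigma^rQ_{n+r}$ is contractible for all $n$. This condition
always holds, because $\Sigma^rQ_{n+r}$ is $(r-1)$-connected. So the
$\infty$-category of unbounded coherent chain complexes of pointed spaces is
equivalent to the $\infty$-category of \emph{all} such families.
\end{ex}

\begin{ex}[Spectrum objects]
Let $\C$ be pointed with finite limits. A spliced sequence with all
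$X^n\simeq0$ is a family of equivalences $Z^n\simeq\Omega Z^{n+1}$, that is, a
spectrum object of $\C$. It is complete only if it is zero. Spectrum objects
thus play the part that constant filtrations play in the stable case. In
particular, completeness cannot be omitted for \emph{cochain} complexes of
pointed spaces.
\end{ex}

\begin{ex}[Ordinary categories]
In an ordinary pointed category with kernels we have $\Omega\simeq0$, so every
spliced sequence is complete. By Remark \ref{rem-differential}, a complex $X$
underlies the spliced sequence $\ker\partial^n\to X^n\to\ker\partial^{n+1}$.
Hence $\cU$ is an equivalence. So sequential limits are not necessary in Theorem
\ref{thm-general}, although they are in Theorem \ref{thm-stable}(3).
\end{ex}

\begin{ex}[Finite-dimensional homology]
Let $k$ be a field, and let $\C\subset\mathrm D(k)$ consist of the complexes
with finite-dimensional homology in each degree. The tower of projections on the
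$k^m$ has no limit in $\C$. By Theorem \ref{thm-stable}, $\Ch(\C)$ is equivalent
to $\Gap(\C)$ and is strictly larger than $\cFil(\C)$. The standard t-structure
on $\C$ is right complete, so the Beilinson t-structure on $\Fil(\C)$ exists
nonetheless. By Corollary \ref{cor-beilinson}(2), it does not exist on
$\Fil(\mathrm D^b(k))$.
\end{ex}

\end{document}
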